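\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Distribution of ovals on real del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a real surface with disconnected real part, Harnack's problem asks how many ovals a curve of given class can have on each component. We answer this question in all large multiples of the anti-canonical class for real del Pezzo surfaces of degree $2$ whose real part is a union of spheres: the Harnack--Klein bound on the total number is the only restriction. In particular, the ovals of a maximal curve can be shared among the spheres in any prescribed way. The same holds in degree $1$ when the real part is a projective plane and at most three spheres. For a projective plane and four spheres, we realize all distributions of maximal curves but a number bounded independently of the class. The curves are built by a Harnack-type induction on singular surfaces whose singular points move during the induction.
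\end{abstract}
\tableofcontents

\section{Introduction}
Harnack proved in 1876 that a real plane curve of genus $g$ has at most $g+1$ real components, and that this bound is attained in every degree (\cite{Har76}). Curves attaining it are called \textit{maximal}. They exist on real toric surfaces with the standard real structure (see \cite{Mik00}), and they are the central objects of Hilbert's 16-th problem. On an arbitrary real surface they need not exist. Gayet and Welschinger discuss their existence in \cite[Section 4.2]{GW11}, and obtain curves which reach the bound to leading order; see also \cite{Anc22}.

If the real part of the surface is disconnected, one has to count the ovals on each component separately. Mikhalkin singled out this question when he classified the quadric sections of real cubic surfaces (\cite{Mik98}). Manzaroli then studied curves of small class on the following surfaces (\cite{Man19}).

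\begin{defn}[\cite{Man19}]
A real del Pezzo surface $X$ is a \textit{$k$-sphere real del Pezzo surface} in either of two cases:
\begin{enumerate}[label=(\roman*)]
\item its degree is $2$ and $\R X$ consists of $k$ spheres, $1\le k\le4$;
\item its degree is $1$ and $\R X$ consists of $\R P^2$ and $k$ spheres, $0\le k\le 4$.
\end{enumerate}
\end{defn}
These include all $\R$-minimal del Pezzo surfaces of degree $1$ and $2$.

\subsection{Classification and generalities}
A curve has \textit{class} $d$ if it belongs to $|-dK_X|$. In degree $1$, a non-singular real curve of class $d$ has one one-sided component if $d$ is odd and none if $d$ is even. All other components are called \textit{ovals}. By the Harnack--Klein inequality and adjunction, the number of ovals is at most
\[
N(d)=\begin{cases}
d(d-1)+2&\text{in degree }2,\\
d(d-1)/2+2&\text{in degree $1$, for $d$ even},\\
d(d-1)/2+1&\text{in degree $1$, for $d$ odd}.
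\end{cases}
\]

\begin{defn}
A \textit{distribution} assigns a non-negative integer $l_i$ to each component of $\R X$. It is \textit{realizable in class} $d$ if some $k$-sphere real del Pezzo surface of the given degree carries a non-singular real curve of class $d$ with exactly $l_i$ ovals on the $i$-th component.
\end{defn}
As in \cite{Man19}, the surface may vary in its deformation class. That paper classifies real schemes, and so distributions, for $d\le2$ in degree $2$ and for $d\le3$ in degree $1$. In degree $2$ it also constructs many maximal curves of class $3$, and curves with $2d+1$ ovals for $d\ge5$. We treat all large classes, up to the exact bound $N(d)$. We count ovals only and do not classify their nestings.

\subsection{$k$-sphere real degree $2$ del Pezzo surfaces}
\begin{res}[Theorem \ref{thm:two}]
For all sufficiently large $d$, a distribution $(l_1,\dots,l_k)$ is realizable in class $d$ if and only if $l_1+\dots+l_k\le d(d-1)+2$.
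\end{res}
A weaker statement holds on each individual surface and in each class.
\begin{res}[Proposition \ref{prop:every}]
Every $4$-sphere real del Pezzo surface of degree $2$ carries maximal curves of every class $d\geq1$. Their distributions approximate any distribution with sum $N(d)$ up to $O(d)$.
\end{res}

\subsection{$k$-sphere real degree $1$ del Pezzo surfaces}
\begin{res}[Theorem \ref{thm:one}]
For $k\le3$ and all sufficiently large $d$, a distribution is realizable in class $d$ if and only if its sum is at most $N(d)$. The same holds for $k=4$, except possibly when four of the five entries are within a fixed constant of $d/4$.
\end{res}
For $k=4$, the number of distributions with sum $N(d)$ has order $d^8$, and we leave a bounded number of them undecided. We have not computed the class from which the two theorems hold.

Let us outline the construction. As in the methods of Harnack and Hilbert (\cite{Har76}, \cite{Hil91}), we repeatedly add a fixed auxiliary curve $B$ and perturb the union. Each step creates a large packet of ovals on one component of our choice. It also creates one oval near every component of $\R B$, and these forced ovals stand in the way of an exact distribution. To control them, we degenerate the surface so that its components form a chain, touching at singular points, and we let $B$ pass through these points. By moving the singular points off $B$ at suitable moments of the induction, we cut the sequence of forced ovals wherever we wish. The packets supply the remaining ovals.

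Nodal surfaces in which two spheres touch were used for constructions in \cite{Man19}. Lemma \ref{lem:signs} adapts the Abel--Jacobi argument of Scheiderer (\cite{Sch00}), which Monnier extended to singular curves (\cite{Mon05}). The last part of Lemma \ref{lem:step} is a version of Brusotti's theorem (\cite{Bru21}).

\section{Preliminaries}
\subsection{Double covers}
Let $\kappa\in\{1,2\}$ be the degree. A real del Pezzo surface of degree $\kappa$ is a double cover $X=\{w^2=f(x,y,z)\}$ of a surface $Z$, branched along a non-singular curve $f=0$, and conversely (\cite{DIK00}). Here $\deg x=\deg z=1$ and
\[
\begin{array}{c|c|c|c|c|c}
\kappa&Z&\deg y&\deg f&e&\nu\\\hline
2&\text{projective plane}&1&4&3&3\\
1&\text{quadratic cone}&2&6&4&2
\end{array}
\]
For $\kappa=1$, the curve $f=0$ avoids the vertex, which is a further branch point. Non-singular curves of degree $e$ on $Z$ are elliptic, and they meet curves of degree $c$ in $\nu c$ points. The real part $\R X$ lies over $\Pi=\{f\ge0\}$. Curves of class $c$ are the zero sets of forms of degree $c$ in $x,y,z,w$.

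We keep this terminology when $f=0$ is singular. All forms and curves are real. As $H^1(X,\mathcal O(c))=0$ for all $c$, every section of $\mathcal O(c)$ on a curve given by a form is itself given by a form. Over an orientable open subset of the smooth part of $\R X$, such as its intersection with the chart $z=1$, we regard forms as functions.

\subsection{Small perturbations}
\begin{defn}
Let $B\subset X$ be an irreducible curve given by a form $a(x,y,z)$. We call $B$ \textit{auxiliary} if $B$ and $X$ are non-singular at the points of $B$, except at finitely many real points $P$ of the following kind. There are real local coordinates $(t,v)$ on $Z$, centered under $P$, with
\[
t=a,\qquad f(0,v)=-v^2\cdot(\text{positive function}),\qquad f(t,0)>0\ \text{ for }t\ne0.
\]
Such a $P$ is an isolated point of $\R B$, and it locally separates $\R X$ into two \textit{sides} $t>0$ and $t<0$.

A \textit{zone} is a closed arc of a circle of $\R B$. Let $C$ be a non-singular curve avoiding the singular points of $X$. We say that $C$ \textit{oscillates along} a zone $J$ if all points of $C\cap B$ are real, transverse and interior to $J$, and they lie in the same order on an arc $J^*\subset\R C$, where $J\cup J^*$ has an orientable neighborhood in $\R X$.
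\end{defn}

\begin{lem}\label{lem:step}
Let $C=\{F=0\}$ oscillate along $J$ at $n\ge2$ points. Let $s$ be a form of degree $\deg F+\deg a$ whose zeros on $B$ are simple and interior to a zone $J_1$ disjoint from $J$. For a general small $\eps$ of suitable sign, the curve $C_1=\{Fa+\eps s=0\}$ oscillates along $J_1$. Its real part consists of:
\begin{enumerate}[label=(\arabic*)]
\item $n$ circles, replacing the two circles which contain $J$ and $J^*$;
\item a copy of every other circle of $\R C\cup\R B$;
\item a small oval near each isolated point $P$ of $\R B$, on the side given by the sign of $-\eps s(P)/F(P)$.
\end{enumerate}
The sign of $\eps$ depends on $s$ only through the sign of $s$ on $J$. For $C=\emptyset$ and $F=1$, the same holds without $(1)$.

If $X$ is non-singular and $0\le u\le n-2$, then $C\cup B$ also has a non-singular perturbation with $n-u$ circles in $(1)$.
\end{lem}
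\begin{proof}
The form $s$ vanishes at no singular point of $C\cup B$. So $C_1$ avoids the singular points of $X$, and it is non-singular by Bertini's theorem. Near $J_1$ it is a graph over $\R B$, crossing it at the zeros of $s$. Hence it oscillates along $J_1$.

Let $p_1,\dots,p_n$ be the points of $C\cap B$, in order. The arcs of $J$ and $J^*$ from $p_i$ to $p_{i+1}$ form a closed curve with two corners, which we call a bigon. The function $F$ has constant sign on the interior of the first arc, and $a$ has constant sign on the interior of the second. So $Fa$ has the same sign in the two corners. Consecutive bigons occupy opposite quadrants at their common vertex. Therefore $Fa/s$ has the same sign in all corners, and we give $\eps$ the opposite sign. Each of the $n-1$ bigons then becomes a circle, and the two remaining arcs form one more.

Near an isolated point $P$, the equation $Fa+\eps s=0$ reads $t=\tau(v,w)$, where $\tau$ is $C^2$-small and has the sign stated in (3). The function $f(\tau,v)-w^2$ is $C^2$-close to $f(0,v)-w^2$, which has a non-degenerate maximum with value $0$. It is positive at $v=w=0$, so its zero set is one small oval.

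Suppose that $X$ is non-singular. Then $B^2>2g(B)-2$, so $H^1(B,\mathcal O_B(B))=0$. Hence forms of degree $\deg F+\deg a$ take arbitrary values at the $p_i$, and these nodes can be smoothed independently. Reversing the smoothings at $p_2,\dots,p_{u+1}$ merges $u+1$ circles into one.
\end{proof}

We call the passage from $C$ to $C_1$ a \textit{step with zone} $J$.

\begin{rem}\label{rem:zones}
Let $B$ be the lifting of a curve $A\subset Z$. Let $I$ be a component of $\R A\cap\Pi$ which is an arc, transverse to the branch curve at its ends. It lifts to a circle. Take disjoint closed arcs $V',V''$ in the interior of $I$. Extend $V'$ to one end of $I$ and $V''$ to the other, keeping them disjoint. The extended arcs lift to two disjoint zones, the \textit{zones of} $V'$ and $V''$.

A form in $x,y,z$ whose zeros on $A$ are simple and interior to $V'$ has its zeros on $B$ simple and interior to the zone of $V'$. Suppose that a curve $T$ meets $A$ only at such points, and that they lie in the same order on an arc of $\R T\cap\Pi$ with ends on the branch curve. Then the liftings of $T$ and $A$ also pass through their common points in the same order.
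\end{rem}

\subsection{Forms with all their zeros in a zone}
\begin{lem}\label{lem:signs}
Let $B$ be auxiliary, with $\R B$ in the chart $z=1$, and let $J$ be a zone on a circle $O$. For every large $c$ there is a form $\varphi$ of degree $c$ whose zeros on $B$ are simple and interior to $J$, which is positive on $O\setminus J$, and which has any prescribed signs at the isolated points of $\R B$.
\end{lem}
\begin{proof}
Let $\tilde B$ be the normalization. Choose a point $p_j\in\tilde B$ over each isolated point, and points $o\in O\setminus J$ and $q_0\in J$. Let $\mathcal G$ be the group of real divisors of degree $0$ on $\tilde B$ supported away from $o$ and the $p_j$, modulo divisors of real functions taking positive real values at these points. It is an extension of $\operatorname{Pic}^0(\tilde B)(\R)$ by a product of circles, which record the arguments at the $p_j$. Its identity component $\mathcal G^0$ is a compact torus, consisting of the classes with even degree on every circle of $\R\tilde B$. Let $g$ be its dimension.

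The derivative of $q\mapsto[q-q_0]$ is given by a basis of the real regular differentials of the nodal curve $B$. These are linearly independent on $J$. So the sum map is a diffeomorphism from some open set $\mathcal V$ of $g$-tuples of distinct interior points of $J$ onto an open subset of $\mathcal G^0$. As $\mathcal G^0$ is compact and connected, the sum map $\mathcal V^h\to\mathcal G^0$ is onto for some $h\ge3$. In a fiber of this map, any two of the $h$ tuples can be moved freely. Hence, for $n\ge gh$, every element of $\mathcal G^0$ has the form $[q_1+\dots+q_n-nq_0]$ with distinct $q_i$ interior to $J$.

Let $D$ be the divisor of $z^c$ on $\tilde B$. It has no real points, so its degree $n$ is even. Let $\psi$ be a real function with $\psi(o)=1$ and $\psi(p_j)=\pm1$ as prescribed. Apply the above to $[D+\operatorname{div}\psi-nq_0]$. We get $q_1+\dots+q_n=D+\operatorname{div}(\psi\psi')$, where $\psi'$ is positive at $o$ and at the $p_j$. The function $\psi\psi'$ has equal values at $p_j$ and $\bar p_j$. So $\psi\psi'z^c$ descends to $B$, and it is the restriction of the required form.
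\end{proof}

\subsection{Sums of terms of a progression}
\begin{lem}\label{lem:sums}
Let $u_j=u_0+j\Delta$, where $\Delta\in\{8,9\}$ and $u_0>0$ is prime to $\Delta$. There is $\beta=\beta(u_0)$ with the following property. If $L\ge\beta$, then any four or fewer integers $t_i\ge\beta$ with $\sum t_i\le\frac56(u_0+\dots+u_L)$ are the sums of pairwise disjoint subsets of $\{u_0,\dots,u_L\}$.
\end{lem}
\begin{proof}
Call a term large if it exceeds $u_L/3$, and small otherwise. The large terms make up $8/9+o(1)$ of the total, and $8/9>5/6$. So we can subtract unused large terms from each $t_i$ as long as the remainder exceeds $2u_L$. This leaves remainders in $[\beta,2u_L]$.

We write each remainder $t$, in turn, as a sum of small terms. Choose $h\in[9,17]$ with $hu_0\equiv t\pmod\Delta$. We need $h$ distinct unused indices with sum $S=(t-hu_0)/\Delta$. Since $\beta/17\le t/h\le2u_L/9$, for large $\beta$ all integers within $1000$ of $S/h$ are indices of small terms. At most $51$ of them have been used. Choose $h-2$ unused indices within $40$ of $S/h$. What is left of $S$ is within $600$ of $2S/h$. Among its $100$ most balanced decompositions into two distinct integers, at most $66$ involve a used index. Take another one.
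\end{proof}

\section{Real curves on $k$-sphere real del Pezzo surfaces}
\subsection{Main results}
\begin{thm}[Degree $2$]\label{thm:two}
There is $d_0$ such that, for $d\ge d_0$ and $1\le k\le4$, a distribution on $k$-sphere real del Pezzo surfaces of degree $2$ is realizable in class $d$ if and only if its sum is at most $N(d)$.
\end{thm}

\begin{thm}[Degree $1$]\label{thm:one}
There are $d_0$ and $R$ with the following property. Let $d\ge d_0$ and $0\le k\le4$, and consider a distribution on $k$-sphere real del Pezzo surfaces of degree $1$. If $k=4$, assume that at most three of its entries are within $R$ of $d/4$. Then it is realizable in class $d$ if and only if its sum is at most $N(d)$.
\end{thm}

The proofs are completed in Section \ref{sec:final}. The following statement needs only Lemma \ref{lem:step}.

\begin{prop}\label{prop:every}
Let $X$ be any $4$-sphere real del Pezzo surface of degree $2$, and let $d\ge1$. Partition the set of integers $c\equiv d\pmod2$ with $1\le c\le d-2$ into four possibly empty sets $I_1,\dots,I_4$. Then $X$ carries a maximal curve of class $d$ with distribution
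\[
l_i=\lfloor d/2\rfloor+\epsilon_i+\sum_{c\in I_i}(4c-2).
\]
Here two of the $\epsilon_i$ equal $1$ if $d$ is odd, and all the others vanish.
\end{prop}
\begin{proof}
The set $\Pi$ consists of four disks. Take a non-singular conic through an interior point of each. By B\'ezout's theorem it meets each disk in one arc, so its lifting $B$ is non-singular and has one oval on each sphere. Products of chords give forms of every degree with all their zeros in any given arc of the conic.

For $d$ even, start with the empty curve. For $d$ odd, choose the conic tangent, at one of the four points, to a line which crosses a second disk. Start with the lifting of a nearby secant, which oscillates by Remark \ref{rem:zones}. In both cases perform $\lfloor d/2\rfloor$ steps, placing the zone of the step from class $c\in I_i$ on the $i$-th sphere. This is possible because each oval of $B$ has two disjoint zones. As $n=4c$, Lemma \ref{lem:step} gives the stated numbers. Their sum is $N(d)$.
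\end{proof}

\subsection{Intermediate constructions: the auxiliary curve}
Fix $\kappa$ and a residue $r\in\{0,\dots,e-1\}$. We construct an elliptic curve $A\subset Z$, whose lifting will be the auxiliary curve, and a curve $T$ of degree $r$ with which to start the induction. For $r=0$ the curve $T$ is empty. Let $\theta_\eta$ be the automorphism $(x,y)\mapsto(\eta x,\eta^2y)$ of $Z$, written in the chart $z=1$.

\begin{prop}\label{prop:A}
There are a non-singular curve $A$ of degree $e$ with two real components $A_0,A_1$, disjoint closed arcs $U',U''$ in a closed arc $U\subset A_0$, a curve $T$ of degree $r$, and coordinates on $Z$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item For every $c\ge e$ there is a form of degree $c$ whose zeros on $A$ are simple and interior to $U'$, and likewise for $U''$. The same holds for any arc of $A_0$ once $c$ is large.
\item If $r>0$, then $T$ is non-singular and rational. It meets $A$ in $\nu r$ interior points of $U'$, which lie in the same order on an arc $U^*\subset\R T$.
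\item The sets $U$, $U^*$ and $A_1$ lie in the chart $z=1$.
\item As $\eta\to0$, on compact subsets of $\R^2\setminus\{0\}$, the branches of $\theta_\eta(\R A)$ and $\theta_\eta(\R T)$ converge in the $C^1$ topology to the following \emph{limit curves}.
\begin{itemize}
\item For $\kappa=2$: $y=0$ and $y=x^2$ for $A$, and $r$ copies of $y=0$ for $T$.
\item For $\kappa=1$: $y=\pm x^2$ for $A$. For $T$, the line $x=0$ if $r=1$, a curve $y=\mu x^2$ if $r=2$, and both of these if $r=3$.
\end{itemize}
\end{enumerate}
\end{prop}
\begin{proof}
For $\kappa=2$, take a cubic with two real components. Let $A_0$ be its one-sided component and $o\in A_0$ a flex. For $\kappa=1$, take $y^2=Q(x,z)$, where $Q$ has four distinct real roots. Let $A_0$ be either component and $o\in A_0$ a point with $y=0$. Identify $A_0$ with $\R/\Z$ by the group law with origin $o$. An effective divisor of degree $\nu c$ on $A_0$ is cut by a form of degree $c$ exactly when its sum is $0$. So reduced divisors of this kind exist arbitrarily near every point of $\frac1{\nu c}\Z/\Z$. For a small $\sigma>0$ put
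\[
U=[\tfrac16-\sigma,\tfrac56],\qquad U'=[\tfrac16-\sigma,\tfrac{11}{20}],\qquad U''=[\tfrac35,\tfrac56].
\]
Since $\nu e\ge8$, this gives (i).

Let $r>0$ and $q=1/(\nu r)$, an interior point of $U'$. A unique curve $T_0$ of degree $r$ cuts the divisor $\nu r\cdot q$. A component of degree $r'<r$ would cut $\nu r'\cdot q$, whose sum is not $0$. So $T_0$ is reduced and irreducible. Having degree less than $e$, it is non-singular and rational. It is tangent to $A$ at $q$, hence a graph over $A_0$ near $q$. The curve $T$ cutting a nearby reduced real divisor on $A_0$ satisfies (ii), with $U^*$ close to $q$.

For $\kappa=1$, let $z=0$ be the generatrix through the points $\pm\tau$ of $A_0$, with $\tau>0$ small and general. Then (iii) holds, and we may write $A$ as $y^2=x^4+(\text{lower terms in }x)$. The curve $T$ is a vertical line, the graph of a polynomial of degree at most $2$, or the graph of a polynomial of degree at most $2$ plus a simple finite pole. This gives (iv).

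For $\kappa=2$, let $z=0$ be the tangent to $A$ at $\frac{11}{12}+\sigma$. It meets $A$ again at $\frac16-2\sigma$, so (iii) holds. Place these two points at $[0:1:0]$ and $[1:0:0]$. After rescaling $y$, the equation of $A$ is $y(y-x^2)$ plus a combination of $xy,x^2,y,x,1$. The curve $T$ avoids these two points and meets $z=0$ in $r$ distinct real points. Indeed, for $r=2$ and $\sigma=0$ this line crosses the conic $T_0$ transversally at $q=\frac16$. So $T$ has $r$ real non-vertical asymptotes, and (iv) follows.
\end{proof}

\subsection{Intermediate constructions: chains of spheres}
We choose a curve $G=\{v=0\}$ through the origin of the chart $z=1$, and compact subsets $K\subset G^\circ\subset\R G$.
\begin{itemize}
\item For $\kappa=2$, let $G$ be an ellipse meeting $y=x^2$ in four distinct real points, and let $G^\circ=\R G$. Let $K$ be the complement of a small open arc around the origin.
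\item For $\kappa=1$, let $v=y-Mx(x+1)(x-\alpha)$, with $M$ large and $\alpha\in\{-2,1\}$. Define $G^\circ$ by $|x|\le4$ and $K$ by $\frac12\le|x|\le3$.
\end{itemize}
Each limit curve crosses $G^\circ$ transversally, at the origin and otherwise in the interior of $K$. The two limit curves of $A$ cross $K$ at four distinct points in all.

\begin{prop}\label{prop:chain}
There are a thin strip $W$ around $G^\circ$ and surfaces $X_\gamma=\{w^2=f_\gamma\}$, depending continuously on $\gamma\in K^4$, with the following properties. We call the four points of $\gamma$ the \emph{cuts}.
\begin{enumerate}[label=(\roman*)]
\item The set $\Pi\cap W$ is the region between two smooth curves $G_\pm$, which are as $C^1$-close to $G^\circ$ as we wish, uniformly in $\gamma$. They meet exactly at the cuts, and elsewhere $G^\circ$ lies strictly between them.
\end{enumerate}
The cuts thus divide the part of $\R X_\gamma$ over $W$ into pieces, which we call \emph{links}. If the cuts are distinct, there are four links in a cycle for $\kappa=2$, and five links in a line for $\kappa=1$.
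\begin{enumerate}[label=(\roman*),start=2]
\item If the cuts are distinct, the singular points of $X_\gamma$ are four nodes over them, and these can be smoothed independently. The smoothing which separates all links is a $4$-sphere real del Pezzo surface, with one link in each real component. For $\kappa=1$, we may choose which of the two end links lies in $\R P^2$.
\item On these smoothings the curve $z=0$ is non-singular and has no ovals.
\end{enumerate}
\end{prop}
\begin{proof}
We take $f_\gamma=\delta^2H-v^2$ with $\delta>0$ small, where
\[
H=\lambda\rho^2+H_1\rho v+H_2v^2,
\]
the polynomial $\rho$ cuts the divisor $\gamma$ on $G$, and $\lambda>0$ on $W$.

For $\kappa=2$, put $\lambda=1$ and $H_1=H_2=0$. Let $\rho$ be the product of two chords or tangents through the cuts.

For $\kappa=1$, let $\rho(x)$ be monic of degree $4$, and put $\lambda=5\pm x$. Sextic forms are spanned by the $x^iy^j$ with $i+2j\le6$. Their restrictions to $G$ give all polynomials in $x$ of degree at most $9$. A fixed linear right inverse of the restriction sends $\lambda\rho^2$ to a sextic $\lambda\rho^2+p(x)v+O(v^2)$. The remainder of $p$ modulo $\rho$, multiplied by $v$, is again a sextic. Subtracting it gives $H$.

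In both cases, on $W$ we have
\[
f_\gamma=-(1-\delta^2H_2)(v-\delta\chi_+\rho)(v-\delta\chi_-\rho),
\]
where the smooth functions $\chi_\pm$ tend to $\pm\sqrt\lambda$ as $\delta\to0$. This proves (i). For $\kappa=2$ the branch curve is a pair of ellipses, and (ii) and (iii) follow.

Let $\kappa=1$. Put $\zeta=\delta^{2/3}$ and substitute $(x/\zeta,y/\zeta^3)$ for $(x,y)$. Then $\zeta^6f_\gamma$ tends to $\pm M^{-3}y^3-(y-Mx^3)^2$ as $\delta\to0$. This curve avoids the vertex. It meets $z=0$ in three distinct points, one of which is real. Its only singular point is the origin, where it has one branch, so it is irreducible. Hence $f_\gamma=0$ is irreducible too, and (iii) holds. Having arithmetic genus $4$, the curve $f_\gamma=0$ has no singular points besides its four nodes. Polynomials in $x$ of degree $3$ smooth them independently.

For $|x|\le6$ and $|v|\le1$, the function $f_\gamma$ is strictly concave in $v$. Its maximum in $v$, divided by $\delta^2$, is $C^1$-close to $\lambda\rho^2$. So the end piece of $\Pi\cap W$ on the side of the root of $\lambda$ closes up to a disk near that root. After the separating smoothing, $\Pi$ therefore has four disk components. The branch curve has genus $4$ and meets every real generatrix, so its real part consists of their boundaries and one non-contractible circle. The real part of the surface is then $\R P^2$ and four spheres (\cite[Section 4.1]{Man19}), and the other end link lies in $\R P^2$.
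\end{proof}

Fix $\delta$ so small that $G_\pm$ are always transverse to the limit curves. A fixed neighborhood of the origin lies in the interior of $\Pi$ for all $\gamma$. Denote by $S_0$ the link over it. Now replace $A$ and $T$ by their images under $\theta_\eta$, with $\eta$ small, so that $U$, $U^*$ and $A_1$ lie in this neighborhood. From now on $A$ and $T$ are fixed, and only the cuts move.

Let $P_1,\dots,P_4$ be the points of $A\cap K$; they lie on $A_0$. The curve $A$ meets the branch curve four times near the origin and twice, with multiplicity, near each $P_j$. These are all twelve intersections. So the lifting $B$ of $A$ to $X_\gamma$ is auxiliary, and $\R B$ lies over $W$. It consists of
\begin{itemize}
\item four circles in $S_0$, two over $A_1$ and two over arcs of $A_0$;
\item over each $P_j$, an isolated point if $P_j$ is a cut, and a circle otherwise.
\end{itemize}
The arcs $U',U''$ give two disjoint zones on one circle in $S_0$.

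Suppose that $r>0$ and that no cut lies on $T$. The crossings with $G_\pm$ account for all intersections of $T$ with $f_\gamma=0$, except for one when $\kappa=1$ and $r$ is odd. So all intersections are transverse, and the lifting of $T$ is non-singular. By Remark \ref{rem:zones} it oscillates along the zone of $U'$. It has one oval over $W$ for each crossing of a limit curve of $T$ with $G^\circ$. This gives $2,4$ ovals for $\kappa=2$ and $r=1,2$, and $1,3,4$ ovals for $\kappa=1$ and $r=1,2,3$. In each case the number is $N(r)$. At most two of these ovals come from crossings with $K$, and the others lie in $S_0$.

\subsection{Moving the cuts}
Write $d=r+me$. Starting from the lifting of $T$, we perform $m$ steps with the auxiliary curve $B$. By Lemma \ref{lem:step}, the step from class $c$ adds
\begin{enumerate}[label=(\alph*)]
\item four ovals to $S_0$;
\item one oval for each $P_j$, in the link over $P_j$, or in one of the two adjacent links if $P_j$ is a cut;
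\item if $c>0$, a \textit{packet} of $2(\nu c-1)$ ovals in the link containing the zone.
\end{enumerate}
We have $N(e)=8$ and $N(c+e)-N(c)=2\nu c+6$ for $c>0$. So the final curve has $N(d)$ ovals in the links.

Call \textit{beads} the ovals counted in (b) and the initial ovals coming from $T\cap K$. The $m$ beads of $P_j$ form the \textit{group} of $P_j$. A \textit{row} is a component of $K$ containing some $P_j$. We orient it towards the origin if $\kappa=1$, and arbitrarily if $\kappa=2$. There is one row with four groups, except for $\kappa=1$ and $\alpha=1$, where there are two rows with two groups each.

In each row, list the groups and the initial beads in the order of the corresponding points of $K$. Assign to each of the four cuts a row and a \textit{position} $\xi$, the number of beads of that row which should precede it. A position lies \textit{inside} a group if it divides the group into $p$ and $m-p$ beads, with $0<p<m$. We call a group \textit{$b$-intact} if $\min(p,m-p)\le b$ for every position inside it. For $m>2b$, such a group has a \textit{main link}, which is to receive all its beads except at most $b$ at each end.

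\begin{prop}\label{prop:cuts}
For every $b$ there is $c(b)$ with the following property. For $d$ large and any positions, the $m$ steps can be performed, with small moves of the cuts between them, so that:
\begin{enumerate}[label=(\roman*)]
\item each cut is preceded in its row by the prescribed number of beads;
\item before the last step, the cuts are distinct and do not lie on $A$;
\item the zones of the steps from classes $c<c(b)$ lie in $S_0$;
\item the zone of each step from a class $c\ge c(b)$ lies, at our choice, in $S_0$ or in the main link of any $b$-intact group.
\end{enumerate}
\end{prop}
\begin{proof}
When we move the cuts we keep the equation of the current curve. Under a sufficiently small move the curve remains non-singular, avoids the singular points of the surface, and still oscillates along its zone. No oval changes side with respect to a cut.

\textit{The rule for the cuts.} Fix once and for all a point in each component of $K\setminus(A\cup T)$. A cut whose position is not inside a group is placed at the appropriate fixed point. A cut which is to divide the group of $P_j$ into $p$ and $m-p$ beads is placed at $P_j$. While it stays there, each new bead of the group appears either before or after it. We wait for the first of two events.
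\begin{itemize}
\item If $p$ beads of the group have appeared before the cut, move the cut slightly backwards. All later beads of the group will lie after it.
\item If $m-p$ beads have appeared after the cut, move it slightly forwards. All later beads will lie before it.
\end{itemize}
One of these events occurs within $m-1$ steps. In either case exactly $p$ beads of the group end up before the cut. If each move is much smaller than the preceding ones, the cuts remain in the order of their positions. Before the last step we slightly separate any cuts which still coincide. This proves (i) and (ii), whatever the zones are.

\textit{The first steps.} At first we use the zones of $U'$ and $U''$ alternately, as Proposition \ref{prop:A}(i) allows. Apply Lemma \ref{lem:signs} to these two zones on the initial curve $B$. There are finitely many initial configurations of cuts, so one degree $c_0$ works for all of them and for all choices of signs. The properties of the resulting forms $\varphi$ persist under small moves.

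Once the class exceeds $c_0$, we may take $s=\varphi s'$ in Lemma \ref{lem:step}. Here $s'$ comes from Proposition \ref{prop:A}(i), with zeros in the same zone as those of $\varphi$ and distinct from them. The form $\varphi$ is positive on the other zone, so its signs at the isolated points do not affect the sign of $\eps$. Hence we can prescribe the side of the new bead at every $P_j$ which is still a cut. We perform $b$ steps with all these beads before $P_j$, and $b$ steps with all of them after $P_j$. By our rule, no cut then remains at the point $P_j$ of a $b$-intact group, and the circle of $\R B$ over this point lies in the main link.

\textit{Uniformity.} So far we have used a number $m_0$ of steps which depends only on $b$ and on the fixed data. During these steps, the rule depends on $p$ and $m$ only through $\min(p,m_0+1)$ and $\min(m-p,m_0+1)$. We may therefore make all choices in advance, and reach one of finitely many configurations, independently of $d$.

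In each configuration, and near each $P_j$ which is not a cut, fix two disjoint arcs of $A_0$ in the interior of $\Pi$. Later moves are taken small enough to keep them there. They give two disjoint zones on the circle over $P_j$. By Proposition \ref{prop:A}(i), there is $c(b)>r+m_0e$ such that each of these finitely many arcs contains the zeros, all simple, of a form of any degree $c\ge c(b)$. Every link allowed in (iv) now has two disjoint usable zones. So the next zone can always be chosen in the required link and disjoint from the current one.
\end{proof}

\subsection{Final constructions}\label{sec:final}
For $k<4$, we complete a distribution by $4-k$ zero entries, corresponding to extra spheres. We say that it is \textit{$R$-exceptional in class $d$} if $\kappa=1$ and four of its five entries are within $R$ of $d/4$.

\begin{prop}\label{prop:max}
There are positive integers $d_1,R_1$ with the following property. Let $d\ge d_1$, and consider a distribution with sum $N(d)$ which is not $R_1$-exceptional in class $d$. Then it is realizable in class $d$. So is the distribution obtained by subtracting from a largest entry any integer $u$ with $0\le u\le2\nu(d-e)-2$.
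\end{prop}
\begin{proof}
The largest entry is assigned to $S_0$. The other entries are assigned to the other links, in an order chosen below. In a given row, denote them by $l_1,\dots,l_h$, following the orientation. The $i$-th link ends at the $i$-th cut. For $\kappa=1$, the row has $h$ groups, where $h=4$ or $h=2$. For $\kappa=2$ we have $h=3$, the row has four groups, and the remaining cut is given position $0$.

\textit{Constants.} Define integers $0=b_0<b_1<\dots<b_{11}$ recursively. Given $b_t$, let $c$ be the least integer with $c\ge c(b_t+3)$ and $c\equiv r\pmod e$. Take $b_{t+1}>2\beta(\nu c-1)$, with $\beta$ as in Lemma \ref{lem:sums}. That lemma applies because $\nu c-1$ is prime to $\Delta=\nu e$. We take the $b_t$ large enough to serve all the finitely many choices of $\kappa,r,\alpha,\lambda$.

For a row, put
\[
E(i,j)=(l_i-m)+\dots+(l_j-m),\qquad 1\le i\le j\le h.
\]
Write $b=b_{10}$. Call the row \textit{bad} if $\kappa=1$, $E(1,h)>0$, and $E(1,j)\le b$ for all $j$.

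\textit{Choice of the order.} Let $\kappa=1$ and $R_1=6b+1$. We find an assignment with no bad row, in which the entry of $\R P^2$ belongs to an end link.

Suppose first that the largest entry is that of $\R P^2$. Take $\alpha=-2$, so that $S_0$ is an end link, and put the other entries in decreasing order. If the row were bad, they would all be at most $m+b$, with sum greater than $4m$. They would then all be within $3b$ of $m$, which is excluded.

Otherwise, let $l$ be the entry of $\R P^2$, and let $l'\ge l''\ge l'''$ be the three remaining entries. Try $\alpha=-2$ with the row $(l,l',l'',l''')$. If it is bad, then
\[
4m<l+l'+l''+l'''\le4m+b\qquad\text{and}\qquad l'''>m-b.
\]
In that case take $\alpha=1$ with the rows $(l,l''')$ and $(l',l'')$. If the first is bad, then $l'+l''<2m+b$, so $l'<m+2b$. If the second is bad, then $l'\le m+b$. Either way $l',l'',l'''$ are within $2b$ of $m$, and $l$ is within $6b$ of $m$. This is again excluded.

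\textit{Choice of the positions.} There are at most ten numbers $E(i,j)$ in all. So for some $t\le10$ none of them lies in $(b_t,b_{t+1}]$. In each row put $\xi_0=0$, and treat $i=1,\dots,h$ in turn, declaring some indices \textit{active}. Let $i_0$ be the last active index before $i$, or $0$ if there is none.
\begin{itemize}
\item If $E(i_0+1,i)\le b_t$, put $\xi_i=\xi_{i-1}+l_i$.
\item If $E(i_0+1,i)>b_{t+1}$, declare $i$ active. Choose $\xi_i\in\{im-b_t-1,\ im-b_t\}$ with $\xi_i-\xi_{i-1}\equiv l_i\pmod2$.
\end{itemize}
We always have $\xi_i\le im+b_t$, and $\xi_i\le im$ from the first active index on. For large $d$ the $\xi_i$ are non-decreasing. They do not exceed the number of beads in the row. For $\kappa=2$ this holds because $3m+b_t\le4m$. For $\kappa=1$ we have $\xi_h\le hm$: if no index is active, this follows because the row is not bad. So the $\xi_i$ are admissible positions.

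The $i$-th link receives $\xi_i-\xi_{i-1}$ beads. If $i$ is not active, this is exactly $l_i$. Suppose that $i$ is active. Then $\xi_{i-1}\le(i-1)m+b_t$ and $\xi_i\ge im-b_t-1$. As there are at most two initial beads, the $i$-th group of the row is $(b_t+3)$-intact, and its main link is the $i$-th link. The number of ovals still missing from this link is even, and equals
\[
2t_i=l_i-\xi_i+\xi_{i-1}=E(i_0+1,i)+(\xi_{i_0}-i_0m)-(\xi_i-im)\ \ge\ b_{t+1}.
\]

\textit{Choice of the zones.} Consider the numbers $\nu c-1$ with $c\equiv r\pmod e$ and $c(b_t+3)\le c\le d-2e$. Their sum is $(\frac12+o(1))N(d)$. Since $S_0$ has the largest of at most five entries, $\sum t_i\le\frac25N(d)$. For large $d$, Lemma \ref{lem:sums} writes the $t_i$ as sums of disjoint sets of these numbers.

Apply Proposition \ref{prop:cuts}. Place the zone of the step from class $c$ in the $i$-th link if $\nu c-1$ is used for $t_i$, and in $S_0$ otherwise. Every link other than $S_0$ then gets exactly its prescribed number of ovals. So does $S_0$, because the total is $N(d)$.

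\textit{Smoothing.} The last step has its zone in $S_0$. Just before it, the four nodes of the surface lie neither on $B$ nor on the current curve, and we smooth them by Proposition \ref{prop:chain}. Each of the $4-k$ extra links is joined to its neighbor in the direction of the row, and all other nodes are smoothed so as to separate the links. A connected sum with a sphere does not change a component. So we obtain a $k$-sphere real del Pezzo surface, whose components correspond to the original entries.

We perform the last step on this surface. The resulting curve has the prescribed ovals, and no others by the Harnack--Klein inequality. In this step $n=2\nu(d-e)$, so the last part of Lemma \ref{lem:step} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:one}]
Necessity is the Harnack--Klein inequality. For sufficiency, we first record two operations on a non-singular curve in a $k$-sphere surface. Each consists in adding a curve whose real part is disjoint from the given one, and taking a general small perturbation.
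\begin{enumerate}[label=(\arabic*)]
\item We can raise the class by $2$ without changing the distribution. Add the curve $x^2+y^2+z^2=0$ if $\kappa=2$. If $\kappa=1$, add $y=\tau(x^2+z^2)$, where $|\tau|$ is large and its sign is such that $f<0$ on this curve.
\item We can raise the class by $6$ and add one oval near any real point $p$ off the curve. The class $-3K_X$ is very ample. Let $s_1,s_2,\dots$ be a basis of the cubic forms vanishing at $p$, and let $s_0(p)\ne0$. Add the curve $\sum_{i\ge1}s_i^2=\eps s_0^2$, with $\eps>0$ small.
\end{enumerate}

Put $R=4R_1+2$, and consider a distribution as in the theorems, with sum $\Sigma\le N(d)$. Let $d'$ be the least positive integer with $d'\equiv d\pmod2$ and $N(d')\ge\Sigma$. Then $d'\le d$, and $u=N(d')-\Sigma$ is at most $2\kappa d'$. As $\nu=\kappa+1$, there is $d_2\ge d_1$ such that
\[
u+2R_1+1\le2\nu(d'-e)-2\qquad\text{whenever }d'\ge d_2.
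\]
We also take $d_2$ large compared with $R_1$.

Suppose that $d'\ge d_2$, and add $u$ to a largest entry. If the result is not $R_1$-exceptional in class $d'$, Proposition \ref{prop:max} realizes the given distribution in class $d'$. Operation (1) then brings it to class $d$.

If the result is $R_1$-exceptional, its four entries near $d'/4$ are non-zero and differ from the largest one. In particular $k=4$. By hypothesis one of them is not within $R$ of $d/4$, so
\[
d-d'>4(R-R_1)>6(2R_1+1).
\]
Transfer $2R_1+1$ from one of these four entries to the largest entry. The new distribution is not $R_1$-exceptional in class $d'$. Apply Proposition \ref{prop:max} to it, subtracting $u+2R_1+1$ from the largest entry. Then restore the $2R_1+1$ missing ovals by (2), and reach class $d$ by (1).

Finally, if $d'<d_2$, then $\Sigma$ is bounded independently of $d$. Take a $k$-sphere surface given by Proposition \ref{prop:chain}. Start from the empty curve if $d$ is even, and from $z=0$ if $d$ is odd. Operations (2) and (1) realize the distribution as soon as $d\ge6\Sigma+1$.
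\end{proof}

\end{document}
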